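\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\VPnb}{\mathsf{VP}_{\mathrm{nb}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\poly}{poly}
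\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\title{Explicitness of Low Degree Factors of High Degree Circuits\\ in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser's Factor Conjecture asserts that in characteristic zero, a factor of polynomial degree of a polynomial size arithmetic circuit is in $\VP$, even if the circuit has exponential degree. It has been open whether such a factor is at least in $\VNP$. Bhargav, Dwivedi and Saxena~\cite{BDS24} proved a statement of this kind over finite fields.

We prove it in characteristic zero for every factor whose coefficients are integers of polynomial length, or more generally combinations, with such integers, of polynomially many linearly independent constants. There is no restriction on the constants in the circuit, on the cofactor, or on the multiplicity of the factor. In particular, an integer factor of a polynomial size circuit is in the constant-free class $\VNP^0$ if and only if its degree and coefficient length are polynomially bounded. We also obtain the following results.
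\begin{itemize}
\item The values of such a factor have unique, efficiently checkable witnesses. For low degree factors with \emph{arbitrary} complex coefficients, the same holds for vanishing and non-vanishing at integer points.
\item These bounds extend to isolated polynomial solutions of systems of equations, however singular, and to polynomials whose graph is decided by a shallow algebraic computation tree.
\end{itemize}
The proofs replace Hensel lifting, which fails at roots of high multiplicity, by guessing the lift along a line and verifying it. To handle arbitrary complex constants we use the recent zero-free half-plane for Dedekind zeta functions~\cite{CT26}. The Factor Conjecture itself, and membership in $\VNP$ for factors with unrestricted coefficients, remain open.
\end{abstract}

\section{Introduction}
How hard can a polynomial be, if one of its non-zero multiples is easy? When the multiple has small degree, the answer is given by a theorem of Kaltofen~\cite{Kal87,Kal89}. In characteristic zero, if $f$ has a circuit of size $s$, then every factor of $f$ has a circuit of size $\poly(s,\deg f)$.

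A circuit of size $s$ can have degree exponential in $s$, and then this bound says very little. We recall the classes that describe the two situations.

\begin{definition}[$\VPnb$ and $\VP$]
A family $\{f_n\}$ of polynomials in $\poly(n)$ variables is in $\VPnb$ if $f_n$ has an arithmetic circuit of size $\poly(n)$. It is in $\VP$ if, in addition, $\deg f_n\le\poly(n)$.
\end{definition}

Lipton and Stockmeyer~\cite{LS78} showed that $\VPnb$ is not closed under taking factors, since $x^{2^n}-1$ has factors of exponential complexity. Their hard factors have exponential degree. B\"urgisser conjectured that this is the only obstruction.

\begin{conjecture}[Factor Conjecture, Conj.~8.3 in~\cite{Bur00a}]\label{conj:factor}
In characteristic zero, if $f\neq0$ has a circuit of size $s$ and $g$ divides $f$, then $g$ has a circuit of size $\poly(s,\deg g)$.
\end{conjecture}

The difficulty is that $g$ may divide $f$ an exponential number of times. Hensel lifting needs a simple root, and we cannot afford the exponentially many derivatives that would produce one.

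Since $\VP\subseteq\VNP$, the conjecture predicts that low degree factors of $\VPnb$ are \emph{explicit}, in the sense of belonging to $\VNP$. This weaker prediction was first addressed by Bhargav, Dwivedi and Saxena~\cite{BDS24}, over finite fields. In characteristic zero, where the conjecture is stated, it was to the best of our knowledge open even when the circuit for $f$ uses no constants and all coefficients of $g$ are $0$ or $1$. This is the question studied in this paper.

\subsection{Checking and Computing}
One reason for the interest in Conjecture~\ref{conj:factor} is that it relates decision problems to evaluation problems~\cite{Bur04}. Suppose an algebraic algorithm decides, given $\vx$ and $y$, whether $y=g(\vx)$. At some point it has to test a non-zero multiple of $y-g(\vx)$, and nothing limits the degree of this multiple. So the conjecture implies that a low degree polynomial which is easy to check is easy to compute.

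In Boolean complexity, a function whose graph is easy to check can at least be computed by guessing its value. Our proofs follow this analogy. A multiple of $y-g(\vx)$ is an imperfect checker, because it may accept exponentially many wrong values of $y$, and the first task is to turn it into one that accepts a single guess.

\section{Results and Prior Work}

\subsection{Factors of Polynomials in $\VPnb$}
A circuit or formula is \emph{constant-free} if its only constants are $0$, $1$ and $-1$.

\begin{definition}[Boolean sums]
A polynomial $g(\vx)$ is a \emph{Boolean sum of size $S$} if
\[
g(\vx)=\sum_{\vy\in\{0,1\}^m}Q(\vx,\vy)\,,
\]
where $m\le S$ and $Q$ has a formula of size at most $S$. The sum is \emph{constant-free} if the formula is.
\end{definition}

Families of Boolean sums of polynomial size are in $\VNP$. If the sums are constant-free, the family is in Malod's class $\VNP^0$~\cite{Mal03}, which is defined in the same way from constant-free circuits of polynomial size and formal degree. We measure coefficients as follows.

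\begin{definition}\label{def:bounded}
An integer polynomial has \emph{length} at most $h$ if its coefficients have absolute value at most $2^h$. A polynomial $g$ over a field of characteristic zero is \emph{$(r,h)$-bounded} if $g=\sum_{j=1}^r\omega_jg^{(j)}$, where $\omega_1,\dots,\omega_r$ are field elements that are linearly independent over $\Q$, and the $g^{(j)}$ are integer polynomials of length at most $h$. We call the $g^{(j)}$ the \emph{parts} of $g$. The same terms apply to tuples of polynomials, with common $\omega_j$.
\end{definition}

The case to keep in mind is $r=1$ and $\omega_1=1$. The definition also covers number fields of polynomial degree, and the $\omega_j$ are allowed to be huge or transcendental. Our main result is the following theorem.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic zero. Let $f\in\F[x_1,\dots,x_n]$ be a non-zero polynomial, of any degree, with a circuit of size $s$. Let $g$ be an $(r,h)$-bounded factor of $f$ of degree $d$. Then every part of $g$ is a constant-free Boolean sum of size $\poly(n,s,d,r,h)$. Hence $g$ is a Boolean sum of size $\poly(n,s,d,r,h)$.
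\end{theorem}

Every family in $\VNP^0$ has polynomial degree and length. So for this class, Theorem~\ref{thm:main} gives a complete answer.

\begin{corollary}
Let $\{f_n\}\in\VPnb$ be a family of non-zero polynomials over a field of characteristic zero, and let $g_n$ be an integer polynomial dividing $f_n$. Then $\{g_n\}\in\VNP^0$ if and only if the degree and the length of $g_n$ are at most $\poly(n)$.
\end{corollary}

\begin{remark}
Chou, Kumar and Solomon~\cite{CKS18} showed that $\VNP$ is closed under taking factors in characteristic zero. Thus, when all parameters are polynomial, every factor of $g$ over $\overline{\F}$ is in $\VNP$ as well, whether or not it satisfies Definition~\ref{def:bounded}.
\end{remark}

\begin{remark}\label{rem:qrh}
Arbitrary constants are handled with the zero-free half-plane for Dedekind zeta functions in a recent preprint of Cureton and Thorner (Theorem~\ref{thm:qrh}), which is a weak form of the Generalized Riemann Hypothesis. All our theorems use it in their general form. It is not needed when the circuit is constant-free and $g$ has integer coefficients of length at most $h$ (see Remark~\ref{rem:rational}).
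\end{remark}

Several upper bounds on such factors were known in characteristic zero; see~\cite{BDS25} for a survey. Kaltofen~\cite{Kal87} gave a bound that is polynomial in $s$, $d$ and the multiplicity of $g$. Dutta, Saxena and Sinhababu~\cite{DSS18} gave one that is polynomial in $s$ and the degree of the square-free part of $f$. Both can be exponential in $s$. B\"urgisser~\cite{Bur04} proved that $g$ is a \emph{limit} of circuits of size $\poly(s,d)$. However, limits of small circuits are not known to be in $\VNP$, even when they have $0/1$ coefficients.

\paragraph*{Comparison with~\cite{BDS24}.}
The closest result to ours is that of Bhargav, Dwivedi and Saxena. They show that over a finite field, a polynomial degree irreducible factor of a polynomial size circuit is in $\VNP$, provided its multiplicity is coprime to the characteristic.
\begin{itemize}
\item \textbf{The method.} They extract the coefficients of $g$ from B\"urgisser's approximating circuit by interpolation at exponentially many points. Over $\Z$, the terms of such a sum have exponentially many bits. Working modulo a prime expresses a coefficient as the \emph{remainder} of an exponential sum, and this is not known to suffice for $\VNP$ in characteristic zero. Our proof uses no approximation.
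\item \textbf{The coefficients.} Over a fixed finite field, coefficients are short automatically. Definition~\ref{def:bounded} plays this role for us, and it is a real restriction. A small circuit can produce integers with exponentially many bits, and we do not know how to place factors with general coefficients of this kind in $\VNP$.
\end{itemize}

\subsection{Evaluating Factors}
Interpolation bounds the Boolean complexity of evaluating a factor only in terms of counting classes. We prove a much stronger bound, from which Theorem~\ref{thm:main} is derived.

\begin{definition}[Unambiguous circuits]
Let $\varphi$ be a function on a set of bit strings of a fixed length. An \emph{unambiguous circuit} for $\varphi$ is a Boolean circuit that reads an input $\vb$ and a witness $w$, and produces an accept bit and an output. For every $\vb$ in the domain, exactly one $w$ must be accepted, and the output for this $w$ must be $\varphi(\vb)$.
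\end{definition}

Write $B_\ell$ for the set of $\vb\in\Z^n$ with $|b_i|\le2^\ell$ for all $i$.

\begin{theorem}\label{thm:eval}
Let $f$ be as in Theorem~\ref{thm:main}, let $g$ be any factor of $f$ of degree $d$, and let $\ell\ge1$.
\begin{enumerate}
\item If $g$ is $(r,h)$-bounded, then the function $\vb\mapsto(g^{(1)}(\vb),\dots,g^{(r)}(\vb))$ on $B_\ell$ has an unambiguous circuit of size $\poly(n,s,d,r,h,\ell)$.
\item With no assumption on the coefficients of $g$, the $0/1$-valued function on $B_\ell$ that indicates whether $g(\vb)=0$ has an unambiguous circuit of size $\poly(n,s,d,\ell)$.
\end{enumerate}
\end{theorem}

So the integer zeros of every low degree factor of $\VPnb$ form a language in the non-uniform version of $\mathsf{UP}\cap\mathsf{coUP}$. Read in the other direction, a lower bound for nondeterministic Boolean circuits that evaluate $g$ gives a lower bound for all non-zero multiples of $g$.

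\subsection{Isolated Solutions and Computation Trees}
The natural setting for our argument is a system of equations. Let $F=(F_1,\dots,F_m)$ be polynomials in $\C[\vx,\vz]$, where $\vx=(x_1,\dots,x_n)$ and $\vz=(z_1,\dots,z_k)$. A tuple $G\in\C[\vx]^k$ is an \emph{isolated solution} of $F$ if its graph $\{(\vb,G(\vb)):\vb\in\C^n\}$ is an irreducible component of the zero set $V(F)$. Nothing is assumed about the Jacobian of $F$.

\begin{theorem}\label{thm:systems}
Let $F$ be computed by a circuit of size $s$, let $G=(G_1,\dots,G_k)$ be an isolated solution of $F$ of degree at most $d$, and let $\ell\ge1$.
\begin{enumerate}
\item If $G$ is $(r,h)$-bounded, then the function $\vb\mapsto(G^{(1)}(\vb),\dots,G^{(r)}(\vb))$ on $B_\ell$ has an unambiguous circuit of size $\poly(n,k,s,d,r,h,\ell)$.
\item In all cases, the function on $B_\ell$ that indicates whether $G_1(\vb)=0$ has an unambiguous circuit of size $\poly(n,k,s,d,\ell)$.
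\item If $G$ is $(r,h)$-bounded, then every coordinate of every part of $G$ is a constant-free Boolean sum of size $\poly(n,k,s,d,r,h)$.
\end{enumerate}
\end{theorem}

For the question of checking versus computing, we get the following.

\begin{corollary}\label{cor:trees}
Let $g\in\Z[x_1,\dots,x_n]$ have degree $d$ and length at most $h$. Suppose that an algebraic computation tree of depth $T$ decides whether $y=g(\vx)$, over $\C$ with equality tests or over $\R$ with sign tests. The tree may use divisions and arbitrary constants. Then $g$ is a constant-free Boolean sum of size $\poly(n,T,d,h)$.
\end{corollary}

\section{Proof Overview}
\paragraph*{Proof sketch of Theorem~\ref{thm:eval}.}
Consider a root, so that $f(\vx,G(\vx))=0$. We fix a base point $\va$ such that no other component of the zero set of $f$ passes through $(\va,G(\va))$. Although there may be exponentially many components, $\va$ can be chosen with polynomially many bits. We store $\va$ and $G(\va)$ as advice.

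To evaluate $G$ at $\vb$, we guess a univariate polynomial $u(t)$ of degree at most $d$ and check that
\[
u(0)=G(\va)\qquad\text{and}\qquad f(\va+t(\vb-\va),u(t))\equiv0\,.
\]
A curve that passes this check starts on the graph of $G$, and being irreducible it cannot leave it. So the guess is unique, and $u(1)=G(\vb)$. This is the uniqueness half of Hensel's lemma. It depends only on the zero set of $f$, so multiplicities play no role.

Restricting to lines through a fixed base point is a familiar device in black box factorization~\cite{KT90} and in list decoding~\cite{STV01}. There the restricted polynomial has low degree and is factored explicitly. Here it has exponential degree, and we only verify the factor.

The check is an identity test that involves arbitrary complex constants. Following Koiran~\cite{Koi96} and B\"urgisser~\cite{Bur00b}, we replace the constants by residues modulo a prime with polynomially many bits, in such a way that the outcome of every possible check is unchanged. If $G$ has arbitrary coefficients, then $u$ itself has no short description, and we guess it modulo the prime. We must then also keep new solutions from appearing. The effective Nullstellensatz turns this requirement into conditions on the ranks of certain matrices, which the reduction can preserve.

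A general factor is treated by viewing its coefficients with respect to one variable as an isolated solution of a system.

\paragraph*{Proof sketch of Theorem~\ref{thm:main}.}
A coefficient of $g$ is a sum of exponentially many terms, each of which can be read off from one value of $g$. Since each value has exactly one witness, we may also sum over all candidate witnesses without changing the total. The usual arithmetization~\cite{Val79} then gives a Boolean sum. Interpolation introduces a denominator, which we remove by interpolating twice, with coprime denominators.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item All size parameters are at least $1$, and $\poly(\cdot)$ stands for a fixed polynomial with absolute constants.
\item The \emph{weight} $\wt(P)$ of an integer polynomial is the sum of the absolute values of its coefficients. It is subadditive and submultiplicative. If $P$ has $n$ variables, degree at most $d$ and length at most $h$, then $\wt(P)\le2^h(n+1)^d$.
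\item Integers in a given range, and elements of $\F_p$, are encoded by bit strings of a fixed length, one string per element. Our circuits reject strings that encode nothing.
\end{itemize}

\subsection{Arithmetic Circuits}
Circuits have gates $+,-,\times$ of fan-in two, and leaves labeled by variables or constants. They may have several outputs. The size is the number of nodes, including the leaves. The following bound is immediate by induction on the gates.

\begin{lemma}\label{lem:growth}
If the leaves of a circuit of size $s$ are replaced by integer polynomials of degree at most $\delta$ and weight at most $W\ge2$, then every node computes a polynomial of degree at most $2^s\delta$ and weight at most $W^{2^s}$.
\end{lemma}

\subsection{Hitting Sets}
A non-zero polynomial in $\C[\vx]$ of degree at most $D$ does not vanish on all of $\{0,\dots,D\}^n$. We also use the standard union bound of Adleman~\cite{Adl78}.

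\begin{lemma}\label{lem:hit}
Given at most $2^\sigma$ non-zero polynomials in $\F_p[t]$ of degree at most $p/2$, there are $\sigma+1$ points of $\F_p$ such that each of the polynomials is non-zero at one of the points.
\end{lemma}
\begin{proof}
Choose the points independently at random. A fixed polynomial vanishes at all of them with probability at most $2^{-\sigma-1}$.
\end{proof}

\subsection{Effective Algebraic Geometry}
We use three classical results.

\begin{theorem}[\cite{Hei83,HS80}]\label{thm:bezout}
If $V\subseteq\C^N$ is defined by polynomials of degree at most $D\ge1$, then the degrees of its irreducible components add up to at most $D^N$. Every irreducible variety $W$ is the common zero set of polynomials of degree at most $\deg W$.
\end{theorem}

\begin{theorem}[Effective Nullstellensatz~\cite{Kol88}]\label{thm:kollar}
Let $P_1,\dots,P_m$ be polynomials of degree at most $D\ge3$ in $N$ variables over any field. They have no common zero over the algebraic closure if and only if $\sum_iA_iP_i=1$ for some polynomials $A_i$ of degree at most $D^N$.
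\end{theorem}

\begin{theorem}[Algebraic solutions~\cite{KP96,Koi96}, see also Section~4 of~\cite{Bur00b}]\label{thm:point}
Consider at most $2^\tau$ integer polynomials in at most $\tau$ variables, of degree at most $2^\tau$ and weight at most $2^{2^\tau}$. If they have a common complex zero, then they have one with coordinates $v_i(\alpha)/\lambda$, where $v_i\in\Z[T]$, $\lambda$ is a positive integer, $\alpha$ is a root of an irreducible $\mu\in\Z[T]$, and $\deg\mu$, $\log\wt(\mu)$ and $\log\lambda$ are at most $2^{\poly(\tau)}$.
\end{theorem}

\subsection{Small Prime Ideals}
The next theorem builds on~\cite{OAI26}. We state it in the form quoted in~\cite{FSW26}.

\begin{theorem}[Cureton and Thorner~\cite{CT26}]\label{thm:qrh}
The Dedekind zeta function of a number field has no zero with real part greater than $1-1/6000$.
\end{theorem}

We need only the following consequence, which is a weak form of the effective prime ideal theorem in~\cite{FSW26}. A short derivation is given in the appendix.

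\begin{claim}\label{clm:primes}
There is an absolute constant $C$ with the following property. Let $K$ be a number field of degree $n_K$ and discriminant $d_K$, and let $X\ge(2+n_K+\log|d_K|)^C$. Then there are at least $\sqrt X$ primes $p\le X$ for which $K$ has a prime ideal with residue field $\F_p$.
\end{claim}

\section{Unique Lifting without a Simple Root}
Let $F$ and $G$ be as in Theorem~\ref{thm:systems}, and let $\Gamma$ be the graph of $G$. We first choose the base point.

\begin{lemma}\label{lem:base}
There is an $\va\in\{0,\dots,d\,2^{s(n+k)}\}^n$ such that $\Gamma$ is the only irreducible component of $V(F)$ containing $(\va,G(\va))$.
\end{lemma}
\begin{proof}
Let $W\ne\Gamma$ be a component of $V(F)$. Since $\Gamma$ is also a component, $\Gamma\not\subseteq W$. By Theorem~\ref{thm:bezout}, some $H_W$ of degree at most $\deg W$ vanishes on $W$ but not on $\Gamma$. Thus
\[
H(\vx)=\prod_{W\neq\Gamma}H_W(\vx,G(\vx))
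\]
is a non-zero polynomial. The $F_i$ have degree at most $2^s$, so $\deg H\le d\sum_W\deg W\le d\,2^{s(n+k)}$. Take any $\va$ in the grid with $H(\va)\ne0$.
\end{proof}

We fix this $\va$ from now on, and write $\gamma_\vb(t)=\va+t(\vb-\va)$.

\begin{lemma}[Unique lifting]\label{lem:lift}
For every $\vb\in\C^n$, the only tuple $u\in\C[t]^k$ that satisfies
\begin{equation}\label{eq:lift}
u(0)=G(\va)\qquad\text{and}\qquad F(\gamma_\vb(t),u(t))\equiv0
\end{equation}
is $u(t)=G(\gamma_\vb(t))$.
\end{lemma}
\begin{proof}
This tuple satisfies~\eqref{eq:lift} because $\Gamma\subseteq V(F)$. Conversely, let $u$ satisfy~\eqref{eq:lift}. The map $t\mapsto(\gamma_\vb(t),u(t))$ sends $\C$ into $V(F)$. The preimages of the components are finitely many Zariski closed sets that cover $\C$, so one of them is all of $\C$. The corresponding component contains $(\va,G(\va))$, and so it is $\Gamma$ by Lemma~\ref{lem:base}.
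\end{proof}

\section{Unambiguous Circuits for Isolated Solutions}
In this section we prove the first two items of Theorem~\ref{thm:systems}. We start with the lemma that removes complex constants. It is a version, for ranks, of the reduction modulo primes in~\cite{Koi96,Bur00b}.

\begin{lemma}[Specialization]\label{lem:special}
Let $\Theta$ be a tuple of at most $\sigma$ variables, and let $\theta$ be an assignment of complex numbers to them. Let $\mathcal M$ be a set of at most $2^\sigma$ matrices over $\Z[\Theta]$, each with at most $2^\sigma$ rows and columns, whose entries have degree at most $2^\sigma$ and weight at most $2^{2^\sigma}$. Then there are a prime $p$ with $2^\sigma<p\le2^{\poly(\sigma)}$ and an assignment $\bar\theta$ of elements of $\F_p$ such that
\[
\rank_{\F_p}M(\bar\theta)=\rank_{\C}M(\theta)\qquad\text{for all }M\in\mathcal M\,.
\]
\end{lemma}
\begin{proof}
For each $M$, let $\rho_M=\rank M(\theta)$ and choose a minor of order $\rho_M$ that is non-zero at $\theta$. (The minor of order $0$ is $1$.) Let $\Delta\in\Z[\Theta]$ be the product of the chosen minors. With one new variable $\Theta_0$, consider the system
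\begin{equation}\label{eq:minors}
\Theta_0\Delta=1\,,\qquad\text{all minors of $M$ of order $\rho_M+1$ vanish}\quad(M\in\mathcal M)\,.
\end{equation}
It has a complex solution, and any solution in any field gives the required ranks. So it suffices to solve it in a suitable $\F_p$.

Every minor has degree at most $2^{2\sigma}$ and weight at most $(2^\sigma)!\cdot2^{2^{2\sigma}}\le2^{2^{2\sigma+1}}$. Hence $\Delta$ has degree at most $2^{3\sigma}$ and weight at most $2^{2^{3\sigma+1}}$. By counting monomials, a maximal $\Q$-linearly independent subset of the equations has size $2^{O(\sigma^2)}$, and it has the same complex solutions as the whole system. Theorem~\ref{thm:point}, applied to this subset, gives a solution of all of~\eqref{eq:minors} with coordinates $v_i(\alpha)/\lambda$.

Let $K=\Q(\alpha)$, and let $c$ be the leading coefficient of $\mu$. Then $c\alpha$ is an algebraic integer whose minimal polynomial has weight at most $\wt(\mu)^{\deg\mu}$, and $d_K$ divides the discriminant of that polynomial. So $n_K$ and $\log|d_K|$ are at most $2^{\poly(\sigma)}$. The number of primes that divide $c\lambda$ or are at most $2^\sigma$ is also at most $2^{\poly(\sigma)}$. By Claim~\ref{clm:primes}, there is some other prime $p\le2^{\poly(\sigma)}$ for which $K$ has a prime ideal $\mathfrak p$ with residue field $\F_p$. As $p\nmid c\lambda$, all the $v_i(\alpha)/\lambda$ lie in the local ring at $\mathfrak p$. Their residues solve~\eqref{eq:minors} in $\F_p$.
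\end{proof}

\begin{remark}\label{rem:rational}
Suppose $\theta$ consists of rational numbers with at most $2^\sigma$ bits each. Then we can reduce $\theta$ itself, modulo any prime $p>2^\sigma$ that divides neither its denominators nor the numerator of $\Delta(\theta)$. Chebyshev's bound gives such a prime below $2^{\poly(\sigma)}$, so Theorem~\ref{thm:qrh} is not needed. This is the only case that occurs for the integer factors of constant-free circuits in Remark~\ref{rem:qrh}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:systems}, item 1]
In this proof, $\poly$ means $\poly(n,k,s,d,r,h,\ell)$. Write $G=\sum_j\omega_jG^{(j)}$.

\paragraph*{The witness.}
The coordinates of $\va$ and of any $\vb\in B_\ell$ have $\poly$ bits. By submultiplicativity of the weight, there is an $L\le\poly$ such that all the integer polynomials $G^{(j)}(\gamma_\vb(t))$ have length at most $L$. A witness is a list $U=(U_1,\dots,U_r)$ of tuples $U_j\in\Z[t]^k$ of degree at most $d$ and length at most $L$. We accept it if
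\begin{equation}\label{eq:check}
U_j(0)=G^{(j)}(\va)\ \text{ for all }j\,,\qquad\text{and}\qquad F\Big(\gamma_\vb(t),\sum_j\omega_jU_j(t)\Big)\equiv0\,,
\end{equation}
and we output $(U_1(1),\dots,U_r(1))$.

The choice $U_j=G^{(j)}(\gamma_\vb(t))$ is accepted and gives the correct output. If $U$ is any accepted witness, then Lemma~\ref{lem:lift} gives $\sum_j\omega_jU_j=\sum_j\omega_jG^{(j)}(\gamma_\vb(t))$. Since the $\omega_j$ are linearly independent over $\Q$, it follows that $U$ is this choice.

\paragraph*{Checking the witness.}
The first condition in~\eqref{eq:check} is a comparison with stored integers. For the second, let $\theta$ list the constants of the circuit for $F$ together with $\omega_1,\dots,\omega_r$. Replacing these numbers by variables $\Theta$ turns the $i$-th coordinate of $F(\gamma_\vb,\sum_j\omega_jU_j)$ into a polynomial $R_{\vb,U,i}\in\Z[\Theta,t]$. There are at most $2^{\poly}$ triples $(\vb,U,i)$. By Lemma~\ref{lem:growth}, each $R_{\vb,U,i}$ has degree at most $(d+1)2^s$ and weight at most $2^{2^{\poly}}$.

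Regard the coefficient of each power of $t$ in each $R_{\vb,U,i}$ as a $1\times1$ matrix. Apply Lemma~\ref{lem:special} to these matrices, with a $\sigma\le\poly$ that also satisfies $2^\sigma\ge(d+1)2^{s+1}$. We get $p\le2^{\poly}$ and $\bar\theta$ such that, for every triple,
\[
R_{\vb,U,i}(\theta,t)=0\ \text{ in }\C[t]\qquad\Longleftrightarrow\qquad R_{\vb,U,i}(\bar\theta,t)=0\ \text{ in }\F_p[t]\,.
\]
By Lemma~\ref{lem:hit}, there is one set $\mathcal T\subseteq\F_p$ of size $\poly$ such that each $R_{\vb,U,i}(\bar\theta,t)$ is zero if and only if it vanishes on $\mathcal T$.

The Boolean circuit stores $p$, $\bar\theta$ and $\mathcal T$. For each $t\in\mathcal T$, it computes the values $R_{\vb,U,i}(\bar\theta,t)$ by running the circuit for $F$ modulo $p$. This decides~\eqref{eq:check} exactly, for all $\vb$ and $U$, in size $\poly$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}, item 2]
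Now $\poly$ means $\poly(n,k,s,d,\ell)$. Let $\theta$ list the constants of the circuit for $F$ together with the coordinates of $G(\va)$, and let $\Theta$ be corresponding variables. Put
\[
u(t)=G(\va)+u_1t+\dots+u_dt^d\,,
\]
where $U=(u_1,\dots,u_d)$ consists of $kd$ unknowns. Let $v(U)$ be the first coordinate of $u(1)$. For $\vb\in B_\ell$, let $E_\vb(U)$ be the system which says that every coefficient of $F(\gamma_\vb(t),u(t))$ with respect to $t$ is zero. We regard $v$ and these equations as polynomials in $U$ over $\Z[\Theta]$. By Lemma~\ref{lem:lift}, at $\Theta=\theta$ the system $E_\vb$ has exactly one complex solution, and there $v=G_1(\vb)$.

\paragraph*{Preserving uniqueness modulo $p$.}
For each $\vb\in B_\ell$, consider the following systems, where $U'$ is a second copy of $U$ and $Z$ is one more unknown.
\begin{itemize}
\item[(a)] $E_\vb(U)$.
\item[(b)] $E_\vb(U)$, $E_\vb(U')$ and $Z\cdot(U-U')_j=1$. There is one such system for each of the $kd$ coordinates $j$.
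\item[(c)] $E_\vb(U)$ and $v(U)=0$.
\end{itemize}
Each has at most $N=2kd+1$ unknowns, and degree at most $D=2^s+2$ in them. Associate with each system the matrix $M$ whose columns are the coefficient vectors of the products of its equations with the monomials of degree at most $D^N$. Let $M'$ be $M$ with the coefficient vector of the polynomial $1$ appended. By Theorem~\ref{thm:kollar}, after assigning values in any field to $\Theta$, the system is solvable over the algebraic closure if and only if $\rank M<\rank M'$.

There are at most $2^{\poly}$ such matrices, each with at most $2^{\poly}$ rows and columns. By Lemma~\ref{lem:growth}, their entries have degree at most $2^{\poly}$ and weight at most $2^{2^{\poly}}$. Lemma~\ref{lem:special} gives a prime $p$ with $d\,2^{s+1}<p\le2^{\poly}$ and an assignment $\bar\theta$ that preserves all their ranks.

So at $\Theta=\bar\theta$ and over $\overline{\F}_p$, system (a) is solvable and no system of type (b) is. That is, $E_\vb$ has exactly one solution $\bar U$. The Frobenius automorphism permutes the solutions, so $\bar U\in\F_p^{kd}$. System (c) shows that $v(\bar U)=0$ if and only if $G_1(\vb)=0$.

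\paragraph*{The circuit.}
The witness is an element $U\in\F_p^{kd}$. We accept it if it solves $E_\vb$ at $\bar\theta$, and we output whether $v(U)=0$. Acceptance means that certain polynomials in $\F_p[t]$ of degree at most $d\,2^s$ are zero. Over all $\vb$ and $U$ there are at most $2^{\poly}$ of these polynomials. By Lemma~\ref{lem:hit}, it is again enough to run the circuit for $F$ modulo $p$ at $\poly$ stored values of $t$.
\end{proof}

\section{From Values to Boolean Sums}
The next lemma is a variant of Valiant's criterion~\cite{Val79} that starts from values instead of coefficients.

\begin{lemma}\label{lem:sum}
Let $g\in\Z[x_1,\dots,x_n]$ have degree at most $d$ and length at most $h$. Put $\beta=h+\lceil d\log_2(n+1)\rceil+2$ and $\ell=4d\beta$. If the function $\vb\mapsto g(\vb)$ on $B_\ell$ has an unambiguous circuit of size $S$, then $g$ is a constant-free Boolean sum of size $\poly(S,n,d,h)$.
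\end{lemma}
\begin{proof}
Write $g=\sum_\ve g_\ve\vx^\ve$, where $\ve$ ranges over $\{0,\dots,d\}^n$.

\paragraph*{Interpolation.}
Let $q$ be a prime with $d<q\le4d$. For $\vz\in\{0,\dots,q-1\}^n$, expand
\[
g(t^{z_1},\dots,t^{z_n})=\sum_{j=0}^{dq}c_{\vz,j}\,t^j\,.
\]
We have $|c_{\vz,j}|\le\wt(g)<2^{\beta-1}$. So the $c_{\vz,j}$ are the balanced digits, in base $2^\beta$, of the value of $g$ at the point $\vb_\vz=(2^{\beta z_1},\dots,2^{\beta z_n})\in B_\ell$. Therefore the integer
\[
\psi_q(\ve,\vz)=\sum_{j\equiv\langle\ve,\vz\rangle\ (\mathrm{mod}\ q)}c_{\vz,j}\;-\sum_{j\equiv\langle\ve,\vz\rangle+1\ (\mathrm{mod}\ q)}c_{\vz,j}
\]
can be computed in polynomial time from $\ve$, $\vz$ and $g(\vb_\vz)$.

In $\sum_\vz\psi_q(\ve,\vz)$, the coefficient $g_{\ve'}$ is added once for each $\vz$ with $\langle\ve'-\ve,\vz\rangle\equiv0$, and subtracted once for each $\vz$ with $\langle\ve'-\ve,\vz\rangle\equiv1$. If $\ve'\neq\ve$, then $\ve'-\ve$ is non-zero modulo $q$, so both counts are $q^{n-1}$. If $\ve'=\ve$, they are $q^n$ and $0$. Hence
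\[
\sum_\vz\psi_q(\ve,\vz)=q^ng_\ve\,.
\]

\paragraph*{Removing the denominator.}
By Bertrand's postulate, there are primes $q_1,q_2$ with $d<q_1\le2d<q_2\le4d$. Choose integers $\kappa_1,\kappa_2$ of absolute value at most $(4d)^n$ with $\kappa_1q_1^n+\kappa_2q_2^n=1$. Then
\begin{equation}\label{eq:sum}
g(\vx)=\sum_{i=1}^2\ \sum_{\ve}\ \sum_{\vz\in\{0,\dots,q_i-1\}^n}\kappa_i\,\psi_{q_i}(\ve,\vz)\,\vx^\ve\,.
\end{equation}

\paragraph*{Arithmetization.}
Build a Boolean circuit of size $\poly(S,n,d,h)$ with inputs $(i,\ve,\vz,w)$. It accepts if $(i,\ve,\vz)$ indexes a term of~\eqref{eq:sum} and the given unambiguous circuit accepts $(\vb_\vz,w)$. In that case it outputs $\kappa_i\psi_{q_i}(\ve,\vz)$ in two's complement. Each term of~\eqref{eq:sum} corresponds to exactly one accepted input.

We may assume that all gates are NAND gates. Introduce a variable $y_\nu$ for each input bit and each gate $\nu$, and let $\nu',\nu''$ denote the children of a gate $\nu$. Among these variables, let $y_{\mathrm{acc}}$ be the accept bit, let $o_0,\dots,o_L$ be the output bits, and let $e_{a,j}$ be the $j$-th bit of $e_a$. Define
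\[
Q=y_{\mathrm{acc}}\cdot\prod_{\text{gates }\nu}\Big(1-(y_\nu-1+y_{\nu'}y_{\nu''})^2\Big)\cdot\Big(\sum_{j<L}2^jo_j-2^Lo_L\Big)\cdot\prod_{a=1}^n\ \prod_{0\le j\le\log_2d}\Big(1-e_{a,j}+e_{a,j}\,x_a^{2^j}\Big)\,.
\]
At a Boolean $\vy$, the first two factors multiply to $1$ if $\vy$ is an accepting computation, and to $0$ otherwise. At an accepting computation, the last two factors give the corresponding term of~\eqref{eq:sum}. So $\sum_\vy Q=g$. Finally, $Q$ has a constant-free formula of size $\poly(S,n,d,h)$, because $2^j$ is a product of $j$ copies of $1+1$ and every exponent of an $x_a$ displayed above is at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}, item 3]
Apply item 1 with the $\ell$ of Lemma~\ref{lem:sum}, and then apply that lemma to each coordinate of each part.
\end{proof}

\section{From Isolated Solutions to Factors}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:eval}]
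Only finitely many elements of $\F$ are involved, and the field they generate embeds in $\C$. So we may assume that $\F=\C$. The case of a constant $g$ is trivial, so let $d\ge1$.

\paragraph*{Fixing the leading coefficient.}
Choose $\vc\in\{0,\dots,d\}^n$ at which the degree $d$ homogeneous component of $g$ takes a value $\lambda\ne0$. With a new variable $y$, write
\[
g(\vx+\vc y)=\lambda y^d+\sum_{i=1}^{d}G_i(\vx)\,y^{i-1}\,.
\]
Then $G_1=g$, and $G=(G_1,\dots,G_d)$ has degree at most $d$. The substitution $\vx\mapsto\vx+\vc y$ multiplies the weight of an integer polynomial of degree at most $d$ by at most $(d+1)^d$. So if $g$ is $(r,h)$-bounded, then $G$ is $(r,h')$-bounded with the same $\omega_j$, where $h'=h+\lceil d\log_2((n+1)(d+1))\rceil$. The first coordinates of the parts of $G$ are the parts of $g$.

\paragraph*{The system.}
Divide $f(\vx+\vc y)$ by $\lambda y^d+\sum_{i=1}^dz_iy^{i-1}$ in $\C[\vx,\vz][y]$. Let $F_1,\dots,F_d\in\C[\vx,\vz]$ be the coefficients of the remainder. We can compute them by running the circuit for $f$ and reducing modulo the divisor at every node. So $F$ has a circuit of size $O((s+n)d^2)$, whose only new constants are small integers and $1/\lambda$.

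\paragraph*{The solution is isolated.}
Since $g$ divides $f$, the graph $\Gamma$ of $G$ lies in $V(F)$. It is closed and irreducible, of dimension $n$. Suppose it were properly contained in an irreducible variety $W\subseteq V(F)$, so that $\dim W\ge n+1$. Pick $\vb\in\C^n$ with $f(\vb)\neq0$. The set $W\cap\{\vx=\vb\}$ contains $(\vb,G(\vb))$ and is cut out of $W$ by $n$ equations, so it has dimension at least $1$. But each of its points gives a different divisor, with leading coefficient $\lambda$, of the non-zero polynomial $f(\vb+\vc y)\in\C[y]$. There are only finitely many such divisors, which is a contradiction.

\medskip
Thus $G$ is an isolated solution of $F$. Items 1 and 2 of Theorem~\ref{thm:systems} give Theorem~\ref{thm:eval}. Item 3 gives constant-free sums $g^{(j)}=\sum_\vy Q_j(\vx,\vy)$ of the required size. Multiplying a formula by new summation variables does not change its sum, so we may assume that all the $Q_j$ use the same $\vy$. Then $g=\sum_\vy\sum_j\omega_jQ_j(\vx,\vy)$, which proves Theorem~\ref{thm:main}.
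\end{proof}

\section{Polynomials Whose Graph Is Easy to Decide}
The passage from a computation tree to a multiple is standard~\cite{Bur04}, and we include it for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
The tree has finitely many paths. So for some accepting path, the set $A$ of points $\vb$ such that $(\vb,g(\vb))$ follows the path is Zariski dense in $\C^n$. Keep the numerator and the denominator of every value on this path separately. All of them are computed by a circuit of size $O(T+n)$, and no denominator vanishes at an input that follows the path.

Let $P_1,\dots,P_m$ be those numerators of tested values that are not the zero polynomial. Suppose that every $P_i(\vx,g(\vx))$ is a non-zero polynomial. Then all of them are non-zero at some $\vb\in A$. The outcome of every test on the path is then constant in a neighborhood of $(\vb,g(\vb))$. So the tree accepts $(\vb,g(\vb)+\varepsilon)$ for small $\varepsilon\ne0$, which is a contradiction.

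Hence $y-g(\vx)$ divides some $P_i$. Apply Theorem~\ref{thm:main} to this factor, set $y=0$, and change the sign.
\end{proof}

\begin{thebibliography}{BDS25}
\bibitem[Adl78]{Adl78} L.~Adleman. Two theorems on random polynomial time. In \emph{FOCS}, 1978.

\bibitem[BDS24]{BDS24} C.~S. Bhargav, P.~Dwivedi and N.~Saxena. Learning the coefficients: A presentable version of border complexity and applications to circuit factoring. In \emph{STOC}, 2024.

\bibitem[BDS25]{BDS25} C.~S. Bhargav, P.~Dwivedi and N.~Saxena. A primer on the closure of algebraic complexity classes under factoring. arXiv:2506.19604, 2025.

\bibitem[B\"ur00a]{Bur00a} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic Complexity Theory}. Springer, 2000.

\bibitem[B\"ur00b]{Bur00b} P.~B\"urgisser. Cook's versus Valiant's hypothesis. \emph{Theoretical Computer Science}, 235, 2000.

\bibitem[B\"ur04]{Bur04} P.~B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Foundations of Computational Mathematics}, 4, 2004.

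\bibitem[CKS18]{CKS18} C.-N. Chou, M.~Kumar and N.~Solomon. Some closure results for polynomial factorization and applications. arXiv:1803.05933, 2018.

\bibitem[CT26]{CT26} Cureton and Thorner. Preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, 2026. Theorem~1.1; reference [hex26] in~\cite{FSW26}.

\bibitem[DSS18]{DSS18} P.~Dutta, N.~Saxena and A.~Sinhababu. Discovering the roots: Uniform closure results for algebraic classes under factoring. In \emph{STOC}, 2018.

\bibitem[FSW26]{FSW26} C.~Frei, E.~Sofos and M.~Widmer. Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields. arXiv:2610.18491, 2026.

\bibitem[Hei83]{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoretical Computer Science}, 24, 1983.

\bibitem[HS80]{HS80} J.~Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. In \emph{STOC}, 1980.

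\bibitem[Kal87]{Kal87} E.~Kaltofen. Single-factor Hensel lifting and its application to the straight-line complexity of certain polynomials. In \emph{STOC}, 1987.

\bibitem[Kal89]{Kal89} E.~Kaltofen. Factorization of polynomials given by straight-line programs. In \emph{Randomness and Computation}, JAI Press, 1989.

\bibitem[KT90]{KT90} E.~Kaltofen and B.~Trager. Computing with polynomials given by black boxes for their evaluations: Greatest common divisors, factorization, separation of numerators and denominators. \emph{Journal of Symbolic Computation}, 9, 1990.

\bibitem[Koi96]{Koi96} P.~Koiran. Hilbert's Nullstellensatz is in the polynomial hierarchy. \emph{Journal of Complexity}, 12, 1996.

\bibitem[Kol88]{Kol88} J.~Koll\'ar. Sharp effective Nullstellensatz. \emph{Journal of the AMS}, 1, 1988.

\bibitem[KP96]{KP96} T.~Krick and L.~M. Pardo. A computational method for diophantine approximation. In \emph{Algorithms in Algebraic Geometry and Applications}, Birkh\"auser, 1996.

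\bibitem[LO77]{LO77} J.~Lagarias and A.~Odlyzko. Effective versions of the Chebotarev density theorem. In \emph{Algebraic Number Fields}, Academic Press, 1977.

\bibitem[LS78]{LS78} R.~Lipton and L.~Stockmeyer. Evaluation of polynomials with super-preconditioning. \emph{Journal of Computer and System Sciences}, 16, 1978.

\bibitem[Mal03]{Mal03} G.~Malod. \emph{Polyn\^omes et coefficients}. PhD thesis, Universit\'e Claude Bernard Lyon~1, 2003.

\bibitem[Ope26]{OAI26} OpenAI. The quasi-Riemann hypothesis: A zero-free half-plane $\Re s>7/8$. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[STV01]{STV01} M.~Sudan, L.~Trevisan and S.~Vadhan. Pseudorandom generators without the XOR lemma. \emph{Journal of Computer and System Sciences}, 62, 2001.

\bibitem[Val79]{Val79} L.~Valiant. Completeness classes in algebra. In \emph{STOC}, 1979.
\end{thebibliography}

\appendix
\section{Proof of Claim~\ref{clm:primes}}
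\begin{proof}
Put $L=2+n_K+\log|d_K|$ and $\eta=1-1/12000$. All implied constants are absolute. We use two standard estimates (Lemmas~5.4 and~5.6 in~\cite{LO77}). Let $z$ have real part in $[1/2,2]$ and imaginary part $t$. Then $\zeta_K$ has $O(L\log(|t|+2))$ non-trivial zeros $\rho$ with $|\Im\rho-t|\le1$, and
\[
\frac{\zeta_K'}{\zeta_K}(z)+\frac1{z-1}=\sum_{|\Im\rho-t|\le1}\frac1{z-\rho}+O\big(L\log(|t|+2)\big)\,.
\]
If $\Re z\ge\eta$, then $|z-\rho|\ge1/12000$ by Theorem~\ref{thm:qrh}, so the right hand side is $O(L\log(|t|+2))$. Let $\Lambda$ be the von Mangoldt function on the ideals of $K$. Moving the line of integration from $\Re z=2$ to $\Re z=\eta$ crosses only the pole at $z=1$, and gives
\[
\sum_{N\mathfrak a\le X}\Lambda(\mathfrak a)\Big(1-\frac{N\mathfrak a}{X}\Big)=\frac1{2\pi i}\int_{\Re z=2}-\frac{\zeta_K'}{\zeta_K}(z)\,\frac{X^z\,dz}{z(z+1)}=\frac X2+O(LX^{\eta})\,.
\]
The powers of the prime ideals above a given prime $p$ contribute at most $n_K\log X$ to the left hand side. If $p>\sqrt X$, they contribute nothing unless $p\le X$ and one of the prime ideals has norm $p$. So the number $N$ of primes counted in the claim satisfies
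\[
(N+\sqrt X)\,n_K\log X\ \ge\ \frac X2-O(LX^\eta)\,.
\]
Since $n_K\le L$ and $3\le L\le X^{1/C}$, this gives $N\ge\sqrt X$ when $C$ is a large enough constant.
\end{proof}

\end{document}
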